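# LARGE DEVIATIONS FOR OCCUPATION TIMES OF PLANAR SPIN SYSTEMS WITHOUT AN EXCEPTIONAL SET

Claude

*Autonomous unpublished manuscript*

We consider reversible finite range spin dynamics with positive rates in the plane, at any temperature and with no assumption of mixing, monotonicity or translation invariance. We prove that the large deviation lower bound for occupation times, with the Dirichlet form of any Gibbs state as rate function, holds uniformly over all initial configurations. As a consequence, all Gibbs states obey the same large deviation principle, and its rate function vanishes exactly on the Gibbs states. Their $L_2$ generators also have the same spectrum. The main tool, valid in every dimension, is a diffusive bound on the spread of relative entropy.

**1. Introduction.** Let $S=\mathbb Z/q\mathbb Z$, $q\ge2$, and give $E=S^{\mathbb Z^d}$ the product topology. The set $\mathcal M(E)$ of probability measures on $E$ carries the weak topology, in which it is compact. A function is *local* if it depends on finitely many spins. We write $|x|$ for the maximum norm, $B(z,k)=\{x:|x-z|\le k\}$ and $\Lambda_n=B(0,n)$. The marginal of $\nu$ on $S^A$ is $\nu_A$, and $H(\cdot\,|\,\cdot)$ is relative entropy.

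A *move at $x$* is a pair $a=(x,s)$ with $s\in S\setminus\{0\}$. It changes $\eta$ into the configuration $\eta^a$ obtained by adding $s$ to the spin at $x$. Its inverse is $\bar a=(x,-s)$. With $\nabla_af(\eta)=f(\eta^a)-f(\eta)$, we consider the generator

$$Lf=\sum_a c_a\nabla_af. \tag{1.1}$$

The following two conditions are assumed throughout.

CONDITION 1.2. *There are an integer $\rho\ge1$ and $\kappa\ge1$ such that, for every move $a$ at $x$, we have $\kappa^{-1}\le c_a\le\kappa$, and $c_a$ depends only on the spins in $B_x:=B(x,\rho)$.*

CONDITION 1.3. *There is a finite range interaction $\Phi$ such that, for every move $a$ at $x$,*
$$c_a(\eta)/c_{\bar a}(\eta^a)=\exp\Big(-\sum_{X\ni x}\nabla_a\Phi_X(\eta)\Big).$$

Examples are the heat bath and Metropolis dynamics of Ising and Potts models at any positive temperature, with arbitrary bounded couplings and fields.

The operator (1.1) generates a Feller semigroup $P_t$ and a process $X_t$, whose law is denoted by $P^\eta$ or $P^\nu$ according to the starting point or distribution. The reversible probability measures form the set $\mathcal G$ of Gibbs states of $\Phi$. For $\mu\in\mathcal G$, the semigroup is symmetric and strongly continuous on $L_2(\mu)$, and the local functions are a core for its generator ([14], Chapters I and IV). We study the occupation measures

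$$L_t=\frac1t\int_0^t\delta_{X_s}\,ds .$$

Our goal is to obtain their large deviation lower bound from every initial configuration when $d\le2$, including when there is a phase transition.

The lower bound of Donsker and Varadhan [6] requires transition densities with respect to a reference measure, which an infinite system does not have. This difficulty led to a theory based on the $L_2(\mu)$ semigroup alone; see Fukushima and Takeda [7], Deuschel and Stroock [5], Mück [17], Wu [19], and Jain and Krylov [13]. In that theory the lower bound holds outside an exceptional set of starting points, which in [13] is $\mu$-thin, and the rate function is defined in terms of $\mu$. For a spin system, this gives no information about a specified configuration such as "all spins up," or about the configurations typical of another phase. Nor does it say how the rate functions of two phases are related.

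For spin systems themselves, Holley and Stroock [12] studied the problem by means of logarithmic Sobolev inequalities. Stroock and Zegarliński ([18], Theorem 3.19, for continuous spins) proved a strong form of the large deviation principle under the Dobrushin–Shlosman mixing condition. That condition excludes critical points and phase coexistence. Without any mixing, Holley and Stroock [11] proved that every stationary measure is Gibbs if $d\le2$. Our results carry their theorem from the law of large numbers to the level of large deviations.

We now define the rate functions. Put $\Gamma(f)=\frac12\sum_ac_a(\nabla_af)^2$. For $\mu\in\mathcal G$, the Dirichlet form is $\mathcal E_\mu(f)=\mu(\Gamma(f))$, and its domain is the closure of the local functions. Let

$$I_\mu(\nu)=\begin{cases}\mathcal E_\mu(f),&\text{if }\nu=f^2\mu\text{ with }f\ge0\text{ in the domain of }\mathcal E_\mu,\\ \infty,&\text{otherwise.}\end{cases} \tag{1.4}$$

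This is the rate function of [13] (see Theorem 1.17 there). Since we use the weak topology, we pass to its lower semicontinuous hull $\bar I_\mu$. The Donsker–Varadhan functional is

$$\hat I(\nu)=\sup\{-\nu(Lu/u):u>0\text{ local}\}. \tag{1.5}$$

Finally, for a finite set $A\ni x$, a move $a$ at $x$ and $\sigma\in S^A$, let
$$p_a(\sigma)=\nu\big(c_a1_{\{\eta_A=\sigma\}}\big),\qquad p'_a(\sigma)=p_{\bar a}(\sigma^a),$$
and define

$$e_x(\nu,A)=\frac12\sum_{a\text{ at }x}\ \sum_{\sigma\in S^A}\Big(\sqrt{p_a(\sigma)}-\sqrt{p'_a(\sigma)}\Big)^2,\qquad J(\nu)=\sum_x\sup_{A\ni x}e_x(\nu,A). \tag{1.6}$$

Thus $J$ measures the failure of detailed balance, and it involves no reference measure.

We state the upper bounds first. Part (i) below is standard (cf. [5]) and is included for completeness.

THEOREM 1.7 (Upper bounds). (i) *Let $\mu\in\mathcal G$. For every closed $F\subset\mathcal M(E)$,*
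$$\limsup_{t\to\infty}\frac1t\log P^\mu(L_t\in F)\le-\inf_F\bar I_\mu .$$
*The same holds for $P^\eta$ when $\eta$ is outside a $\mu$-null set not depending on $F$.*

(ii) *If $d\le2$, then $\hat I=J$ on all of $\mathcal M(E)$, and for every closed $F$,*
$$\limsup_{t\to\infty}\frac1t\log\sup_{\eta\in E}P^\eta(L_t\in F)\le-\inf_FJ .$$

A stationary measure has $\hat I=0$, so (ii) contains the theorem of [11]. The next theorem is our main result.

THEOREM 1.8 (Lower bound). *Let $d\le2$ and $\mu\in\mathcal G$. For every open $U\subset\mathcal M(E)$,*
$$\liminf_{t\to\infty}\frac1t\log\inf_{\eta\in E}P^\eta(L_t\in U)\ge-\inf_U\bar I_\mu .$$

COROLLARY 1.9. *Let $d\le2$. The function $I:=\bar I_\mu$ is the same for all $\mu\in\mathcal G$. It satisfies $J\le I$, and*
$$\{I=0\}=\{J=0\}=\mathcal G .$$
*For every $\mu\in\mathcal G$, the measures $L_t$ satisfy the full large deviation principle with rate function $I$, under $P^\mu$ and under $P^\eta$ for $\mu$-a.e. $\eta$.*

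In particular, the deviations that have an exponential cost are the same from every initial configuration. An open set meeting $\mathcal G$ has probability $e^{-o(t)}$, while a closed set disjoint from $\mathcal G$ has exponentially small probability.

REMARK 1.10. The weak topology in Theorem 1.8 cannot be replaced by the $\tau$-topology of [13]. Let $\pm1$ spins flip independently at rate one, starting from all $+1$. The spatial average at time $s$ is $e^{-2s}$. Hence $L_t$ gives mass zero to the set where the spatial average vanishes, and this set has full equilibrium measure.

REMARK 1.11. We do not prove that $J=I$. From an arbitrary configuration, therefore, our two bounds are not shown to match at every measure. They match at every measure where some $I_\mu$ is finite (Lemma 2.1). We expect that $J$ and $I$ can differ for inhomogeneous systems with metastable states, such as the low temperature Ising model in a slowly decaying field. We also expect Theorem 1.8 to fail for $d\ge3$, since holding a droplet of radius $N$ should cost about $N^{d-3}$ per unit time (cf. [2]).

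The independence of the phase extends to the entire spectrum, although distinct extremal Gibbs states are mutually singular.

THEOREM 1.12. *Let $d\le2$ and $V\in C(E)$. The spectrum of $L+V$ in $L_2(\mu)$ is the same for all $\mu\in\mathcal G$.*

Theorems 1.8 and 1.12 rest on an estimate that holds in every dimension. Let $\gamma_\Lambda^\xi$ be the Gibbs distribution on $S^\Lambda$ with boundary condition $\xi$. We call any mixture of these distributions a *local equilibrium in $\Lambda$*. Throughout, $C$ and $c$ denote positive constants depending only on $d,q,\rho,\kappa$.

THEOREM 1.13 (Diffusive bound). *Let $d\ge1$ and $N\ge1$, and let $m$ be a local equilibrium in $\Lambda_N$. If $\nu\in\mathcal M(E)$ has marginal $m$ on $\Lambda_N$, then for $n\le N/4$ and $t\ge0$,*
$$H\big((\nu P_t)_{\Lambda_n}\,\big|\,m_{\Lambda_n}\big)\le C\,t\,N^{d-1}\exp\Big(-\frac{cN^2}{N+t}\Big).$$

So local equilibrium survives near the center of the box for a time $cN^2/\log N$, whatever the configuration outside. Finite speed of propagation gives only a time $cN$; see [1] for a recent use of that bound under general phase coexistence.

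We add some comments on the methods. The use of relative entropy in finite boxes is due to Holley [10], and our proof of Theorem 1.7(ii) is a variational form of the argument of [11]. Diffusive bounds in $L_2$ are classical for reversible chains and heat semigroups [3, 4]. Their analogues for local Hamiltonians and spin dynamics appear in [9, 15]. An $L_2$ bound is not sufficient here, because a change of phase in $\Lambda_N$ has a density as large as $e^{CN^{d-1}}$. For the Ising model, Bodineau and Martinelli [2] constructed droplet states of small energy using the theory of phase segregation, which is not available in our generality.

The new device is to average the entropy over random sets with a ragged boundary. On a box, one unit of entropy can bias every boundary site at once, and the resulting factor $N^{d-1}$ destroys the estimate. On a randomly growing set, the bias at each site is charged to a separate increment of the entropy. This resembles the revealing of random coordinates used in [16] to reduce correlations. Once Theorem 1.13 is available, a change of phase costs $N^{d-1}$ and lasts almost $N^2$, so in the plane it can be maintained at a vanishing cost per unit time. The lower bound then follows by a change of measure in the manner of [6].

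Section 2 contains preliminary lemmas, and Section 3 the upper bounds. Theorem 1.13 is proved in Section 4, the lower bound in Section 5 and Theorem 1.12 in Section 6.

**2. Some preliminary results.** For $f>0$ and $\mu\in\mathcal G$, we write $\mu^f=f^2\mu/\mu(f^2)$. When $x$ and $A$ are fixed, $\sum_{a,\sigma}$ denotes the double sum in (1.6). Often $\nu$ is omitted from $e_x(\nu,A)$.

LEMMA 2.1. (i) *The quantity $e_x(\nu,A)$ is at most $C$ and is nondecreasing in $A$. The function $J$ is convex and lower semicontinuous, and its zero set is $\mathcal G$.*

(ii) *If $\mu\in\mathcal G$, $f\ge0$ and $\mu(f^2)=1$, then $J(f^2\mu)=\mu(\Gamma(f))$.*

(iii) *The function $\bar I_\mu$ is the lower semicontinuous hull of the function equal to $J$ on $\mathcal N_\mu=\{\mu^f:f>0\text{ local}\}$ and to $\infty$ elsewhere. It is convex, and $J\le\bar I_\mu$.*

PROOF. The function $(\sqrt u-\sqrt v)^2$ is continuous, convex and homogeneous of degree one, hence subadditive. Also, $J(\nu)=0$ is the condition of detailed balance. This gives (i).

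The numbers $p_a$ and $p'_a$ are the marginals of $c_a\nu$ and of the image of $c_{\bar a}\nu$ under the move $\bar a$. If $\nu=f^2\mu$, these measures are $f(\eta)^2c_a\mu$ and $f(\eta^a)^2c_a\mu$. By martingale convergence, the Hellinger distance between the marginals increases to that between the measures. This gives (ii).

Let $f\ge0$ be in the domain of $\mathcal E_\mu$, with $\mu(f^2)=1$, and let local functions $f_n$ converge to $f$ in the form norm. For $g_n=|f_n|+1/n$, we have $\mu^{g_n}\to f^2\mu$ and $\limsup J(\mu^{g_n})\le\mathcal E_\mu(f)$. This proves the first assertion of (iii). The others follow from (i), since $\mathcal N_\mu$ is convex. □

Now let $\Lambda$ be finite and let $m$ be a local equilibrium in $\Lambda$. Put $\Lambda^\circ=\{x:B_x\subset\Lambda\}$. By Conditions 1.2 and 1.3, for a move $a$ at $x\in\Lambda$,

$$\kappa^{-2}\le\frac{m(\sigma^a)}{m(\sigma)}\le\kappa^2,\qquad\text{and}\qquad m(\sigma)c_a(\sigma)=m(\sigma^a)c_{\bar a}(\sigma^a)\quad\text{if }x\in\Lambda^\circ. \tag{2.2}$$

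The inequalities pass to the marginals of $m$.

Let $\nu$ have strictly positive finite-dimensional marginals. For $A\subset\Lambda$, put $h_A=\nu_A/m_A$ and $H(A)=H(\nu_A|m_A)$. Then $H(A)$ is nondecreasing in $A$. For $x\in A$ and $a$ at $x$, let $\bar c_a(\sigma)=\nu(c_a\,|\,\eta_A=\sigma)$. Since $p_a=\nu_A\bar c_a$, we have

$$\nabla_a\log h_A=\log\frac{p'_a}{p_a}+\theta_a,\qquad \theta_a(\sigma)=\log\frac{m_A(\sigma)\bar c_a(\sigma)}{m_A(\sigma^a)\bar c_{\bar a}(\sigma^a)}. \tag{2.3}$$

By (2.2), $|\theta_a|\le C$, and $\theta_a=0$ if $B_x\subset A$. The contribution of the site $x$ to the time derivative of $H(A)$ is
$$G_x(A)=\sum_{a\text{ at }x}\nu(c_a\nabla_a\log h_A).$$

LEMMA 2.4. *Let $x\in A\subset\Lambda$. Then $G_x(A)\le C$. If $B_x\subset A$, then $G_x(A)\le-4e_x(A)$. If $x\in\Lambda^\circ$, then*
$$G_x(A)\le Ce_x(A)+C\sqrt{e_x(A)\,\big[H(A\cup B_x)-H(A)\big]} .$$

PROOF. Symmetrizing under $(a,\sigma)\mapsto(\bar a,\sigma^a)$ and using (2.3), we get
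$$G_x(A)=-\frac12\sum_{a,\sigma}(p'_a-p_a)\log\frac{p'_a}{p_a}+\frac12\sum_{a,\sigma}(p_a-p'_a)\theta_a .$$
Since $(v-u)\log(v/u)\ge4(\sqrt v-\sqrt u)^2$, the first term is at most $-4e_x(A)$. The first two assertions follow.

Let $x\in\Lambda^\circ$. Put $\bar c^{\,m}_a(\sigma)=m(c_a\,|\,\eta_A=\sigma)$ and $\alpha_a=\log(\bar c_a/\bar c^{\,m}_a)$, so that $|\alpha_a|\le C$. Summing the identity in (2.2) over the spins outside $A$ gives
$$m_A(\sigma)\bar c^{\,m}_a(\sigma)=m_A(\sigma^a)\bar c^{\,m}_{\bar a}(\sigma^a).$$
Hence $\theta_a(\sigma)=\alpha_a(\sigma)-\alpha_{\bar a}(\sigma^a)$, and the second term above equals $\sum_{a,\sigma}(p_a-p'_a)\alpha_a$. Because
$$|p-p'|\le2\sqrt p\,\big|\sqrt p-\sqrt{p'}\big|+\big(\sqrt p-\sqrt{p'}\big)^2,$$
that term is at most
$$C\sqrt{e_x(A)}\,\Big(\sum_{a,\sigma}p_a\alpha_a^2\Big)^{1/2}+Ce_x(A).$$
Finally, $|\alpha_a(\sigma)|$ is at most $C$ times the total variation distance between the conditional laws of the spins in $B_x$, given $\eta_A=\sigma$, under $\nu$ and under $m$. Pinsker's inequality and the chain rule for entropy therefore give
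$$\sum_{a,\sigma}p_a\alpha_a^2\le C\big[H(A\cup B_x)-H(A)\big].\qquad\square$$

Let $\mathcal C$ be the set of $f\in C(E)$ with $\sum_a\|\nabla_af\|_\infty<\infty$. By Theorem I.3.9 of [14], $\mathcal C$ lies in the domain of $L$, formula (1.1) holds on it, and $P_t$ maps $\mathcal C$ into itself, with $\sum_a\|\nabla_aP_tf\|_\infty$ locally bounded in $t$. Positivity of the rates implies that $P_th>0$ everywhere when $t>0$ and $h$ is the indicator of a nonempty cylinder set.

LEMMA 2.5. *Let $h$ be the indicator of a nonempty cylinder set, let $\mu\in\mathcal G$, and let $\nu_t=(P_th)\mu/\mu(h)$. Then*
$$\int_0^\infty J(\nu_t)\,dt\le\tfrac14\log\big(1/\mu(h)\big).$$

PROOF. Write $h_t=P_th$. For $t>0$,
$$\frac d{dt}\mu(h_t\log h_t)=-\frac12\sum_a\mu(c_a\nabla_ah_t\,\nabla_a\log h_t)\le-4\mu\big(\Gamma(\sqrt{h_t})\big)=-4\mu(h)J(\nu_t).$$
By Jensen's inequality and the bound $h_t\le1$, we have $\mu(h)\log\mu(h)\le\mu(h_t\log h_t)\le0$. Integration finishes the proof. □

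**3. The upper bound proofs.** We use the following standard consequence of Chebyshev's inequality and the compactness of $\mathcal M(E)$. Suppose that the expectation of $e^{tL_t(V)}$ has exponential growth rate at most $\lambda(V)$, for each $V$ in a subset of $C(E)$. Then the upper bound holds for closed sets with the rate function $\sup_V\{\nu(V)-\lambda(V)\}$. It is uniform in the starting point if the hypothesis is.

PROOF OF THEOREM 1.7(i). Let $\lambda(V)$ be the top of the spectrum of $L+V$ in $L_2(\mu)$. By the Feynman–Kac formula, $E^\mu e^{tL_t(V)}\le e^{t\lambda(V)}$. Moreover,
$$\lambda(V)=\sup_\nu\{\nu(V)-I_\mu(\nu)\},$$
so the Legendre transform of $\lambda$ is the convex function $\bar I_\mu$. This proves the bound for $P^\mu$.

The Borel–Cantelli lemma along integer times shows that, for $\mu$-a.e. $\eta$, the growth rate of $E^\eta e^{tL_t(V)}$ is at most $\lambda(V)$ for all $V$ in a countable dense set. Both quantities are Lipschitz in $V$, so this holds for all $V$. □

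PROOF OF THEOREM 1.7(ii). For local $u>0$, the process $u(X_t)\exp(-tL_t(Lu/u))$ is a martingale. Hence
$$E^\eta\exp\big(-tL_t(Lu/u)\big)\le\max u/\min u,$$
which gives the uniform upper bound with $\hat I$. It remains to identify $\hat I$.

Call a family $\varphi=(\varphi_a)_{a\text{ at }x}$ of local functions *antisymmetric* if $\varphi_{\bar a}(\eta^a)=-\varphi_a(\eta)$. If such a family depends only on the spins in $A\ni x$, then
$$\Psi_x(\varphi):=\sum_{a\text{ at }x}\nu\big(c_a(1-e^{\varphi_a})\big)=\frac12\sum_{a,\sigma}\big[p_a(1-e^{\varphi_a})+p'_a(1-e^{-\varphi_a})\big].$$
The function $\Psi_x$ is concave, $\Psi_x(0)=0$, and $\Psi_x(\varphi)\le e_x(A)$. Since $-\nu(Le^w/e^w)=\sum_x\Psi_x(\nabla w)$, we obtain $\hat I\le J$.

For the converse, fix $\mu\in\mathcal G$. Then $\hat I(\mu)=0$, $\hat I$ is convex and $J$ is lower semicontinuous. Replacing $\nu$ by $(1-\varepsilon)\nu+\varepsilon\mu$, we may thus assume that $\nu$ has positive marginals. In that case,
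$$\Psi_x(\varphi^A)=e_x(A)\qquad\text{for }\varphi^A_a=\tfrac12\log(p'_a/p_a).$$
The summand in $\Psi_x$ equals $(p'_a-p_a)\sinh\varphi_a-(p_a+p'_a)(\cosh\varphi_a-1)$. Therefore, if $\varphi$ depends only on the spins in $A$ and $|\varphi|\le\beta\le1$, then

$$\Psi_x(\varphi)\ge-C\beta\sqrt{e_x(A)}-C\beta^2. \tag{3.1}$$

Fix $\delta\in(0,1/2)$ and a large integer $M$. Let $\chi(n)=1$ for $n\le M$ and $\chi(n)=(2-\log n/\log M)^+$ for $n>M$. Put
$$W(n)=(1-\delta)\chi(n)^2,\qquad t_n=W(n)-W(n+1),\qquad w=\frac12\sum_nt_n\log\frac{\nu_{\Lambda_n}}{\mu_{\Lambda_n}} .$$
The function $w$ is local. By (2.3), for the moves at $x$,
$$\nabla w=\sum_{n\ge|x|}t_n\varphi^{\Lambda_n}+\psi .$$
Here $\psi$ is antisymmetric and depends only on the spins in $\Lambda_{|x|+\rho}$, and
$$|\psi|\le C\beta_x,\qquad\beta_x:=W(|x|)-W(|x|+\rho).$$
Let $\omega_x=\chi(|x|)-\chi(|x|+\rho)$. Then $\beta_x\le\omega_x\big(2\chi(|x|+\rho)+\omega_x\big)\le 2\omega_x$. Also, $\omega_x\le C/((1+|x|)\log M)$, and $\omega_x=0$ for $|x|\ge M^2$. As $d\le2$, it follows that $\sum_x\omega_x^2\le C/\log M$.

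Since $\sum_nt_n=1-\delta$, concavity gives
$$\Psi_x(\nabla w)\ge\sum_{n\ge|x|}t_ne_x(\Lambda_n)+\delta\Psi_x(\psi/\delta).$$
For large $M$, (3.1) applies to $\psi/\delta$ and yields, with $C_\delta$ depending also on $\delta$,
$$-\delta\Psi_x(\psi/\delta)\le C\beta_x\sqrt{e_x(\Lambda_{|x|+\rho})}+C\beta_x^2/\delta\le\delta W(|x|+\rho)\,e_x(\Lambda_{|x|+\rho})+C_\delta\omega_x^2 .$$
By the monotonicity of $e_x$, the first term on the right is at most $\delta\sum_{n\ge|x|}t_ne_x(\Lambda_n)$. Summing over $x$, and recalling that $t_n=0$ for $n<M$, we get
$$\hat I(\nu)\ge(1-\delta)^2\sum_{|x|\le M}e_x(\Lambda_M)-\frac{C_\delta}{\log M}.$$
Let $M\to\infty$ and then $\delta\to0$. □

**4. Proof of the diffusive bound.** In this section $d$ is arbitrary and $\Lambda=\Lambda_N$. We first construct the random sets.

To each ball $b=B(z,k)$, with $z\in\mathbb Z^d$ and $k\ge0$ an integer, assign
$$\tau(b)=|z|+2k,\qquad\lambda_r(b)=e^{r-\tau(b)},\qquad b^+=B(z,k+\rho).$$
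Let $(K_r(b))_{r\in\mathbb R}$ be independent Poisson processes, with $K_r(b)$ of mean $\lambda_r(b)$. The jump rate of $K_r(b)$ is also $\lambda_r(b)$, and $\sum_b\lambda_r(b)<\infty$. Define the increasing family of sets
$$A_r=\Lambda\cap\bigcup\{b:K_r(b)\ge1\}.$$
We write $\mathbf P$ and $\mathbf E$ for probability and expectation with respect to these processes, and abbreviate $A\cup(b\cap\Lambda)$ to $A\cup b$. For any function $F$ on the subsets of $\Lambda$, we have

$$\frac d{dr}\mathbf EF(A_r)=\sum_b\lambda_r(b)\,\mathbf E[F(A_r\cup b)-F(A_r)], \tag{4.1}$$

$$\mathbf E[K_r(b)F(A_r)]=\lambda_r(b)\,\mathbf EF(A_r\cup b). \tag{4.2}$$

The first identity is the forward equation. The second follows from $\mathbf E[K\phi(K)]=\lambda\,\mathbf E\phi(K+1)$ for a Poisson variable $K$ of mean $\lambda$.

For a length $\ell\ge2$, let
$$\langle\phi\rangle=\frac1\ell\int_0^\infty\phi(r)e^{-r/\ell}\,dr .$$
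Given a measure with positive marginals, and with $H(A)$ and $e_x(A)$ as in Section 2, set
$$\mathcal H=\langle\mathbf EH(A_r)\rangle,\qquad\mathcal D_x=\big\langle\mathbf E[e_x(A_r);\,B_x\subset A_r]\big\rangle,\qquad\mathcal D=\sum_{x\in\Lambda^\circ}\mathcal D_x .$$
The flow of entropy across the boundary of $A_r$ will be bounded in terms of
$$Y=\Big\langle\sum_{x\in\Lambda^\circ}\sum_{b\ni x}\lambda_r(b)\,|b|\,\mathbf E\big[e_x(A_r\cup b);\,B_x\not\subset A_r\cup b\big]\Big\rangle,$$
$$Z=\Big\langle\sum_b\lambda_r(b)\,\mathbf E\big[H(A_r\cup b^+)-H(A_r)\big]\Big\rangle,$$
where $|b|$ is the number of sites in $b$. The point of the construction is that each of these has a factor $1/\ell$, and neither has a factor of surface area.

LEMMA 4.3. *We have $Z\le C\mathcal H/\ell$ and $Y\le C\mathcal D/\ell$.*

PROOF. The map $b\mapsto b^+$ is injective, $\lambda_r(b)=e^{2\rho}\lambda_r(b^+)$, and $H$ is nondecreasing. By (4.1) and integration by parts,
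$$Z\le e^{2\rho}\Big\langle\frac d{dr}\mathbf EH(A_r)\Big\rangle\le e^{2\rho}\mathcal H/\ell .$$

For the second bound, fix $x\in\Lambda^\circ$, a ball $b=B(z,k)\ni x$ and $r\ge0$. Note that $B_x$ is itself one of the balls, and that $B_x\subset b^+$. The event $B_x\not\subset A_r\cup b$ implies $K_r(B_x)=0$, while the set $A_r\cup b^+$ is independent of $K_r(B_x)$. By the monotonicity of $e_x$,

$$\mathbf E\big[e_x(A_r\cup b);\,B_x\not\subset A_r\cup b\big]\le e^{-\lambda_r(B_x)}\,\mathbf Ee_x(A_r\cup b^+). \tag{4.4}$$

Let $u=\max(r,\tau(b^+))$ and $s\ge u$. The event $K_s(b^+)\ge1$ has probability at least $1/2$ and is independent of $A_s\cup b^+$. On this event, $A_s=A_s\cup b^+\supset B_x$. Therefore,
$$\mathbf Ee_x(A_r\cup b^+)\le\mathbf Ee_x(A_s\cup b^+)\le2\,\mathbf E[e_x(A_s);\,B_x\subset A_s].$$
Integrating over $s\ge u$ against $\ell^{-1}e^{-s/\ell}\,ds$ gives
$$\mathbf Ee_x(A_r\cup b^+)\le2e^{u/\ell}\mathcal D_x .$$
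Together with (4.4), this shows that

$$Y\le\frac2\ell\sum_{x\in\Lambda^\circ}\mathcal D_x\sum_{b\ni x}|b|\int_0^\infty\lambda_r(b)\,e^{(u-r)/\ell}\,e^{-\lambda_r(B_x)}\,dr. \tag{4.5}$$

Put $y=r-\tau(b)$ and $v=r-|x|$. Since $|z|\ge|x|-k$, we have $y\le v-k$. Also, $u-r=(2\rho-y)^+$ and $\ell\ge2$. Hence
$$\lambda_r(b)e^{(u-r)/\ell}\le e^y+e^{\rho}e^{y/2}\le Ce^{-k/2}(e^v+e^{v/2}).$$
As $\lambda_r(B_x)=e^{v-2\rho}$, the integral in (4.5) is at most
$$Ce^{-k/2}\int_{\mathbb R}(e^v+e^{v/2})\exp(-e^{v-2\rho})\,dv\le Ce^{-k/2}.$$
There are $(2k+1)^d$ balls of radius $k$ containing $x$, each with $(2k+1)^d$ sites. Since $\sum_k(2k+1)^{2d}e^{-k/2}<\infty$, the lemma follows. □

PROOF OF THEOREM 1.13. Evaluate all the above quantities at the measure $\nu P_t$, whose marginals are positive for $t>0$. The function $\mathcal H(t)$ is a finite combination of the entropies $H(A)$, with weights not depending on $t$. It is continuous, $\mathcal H(0)=0$, and for $t>0$,
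$$\mathcal H'(t)=\Big\langle\mathbf E\sum_{x\in A_r}G_x(A_r)\Big\rangle .$$
We divide the sites $x\in A_r$ into three classes and apply Lemma 2.4 to each.

First, the sites with $B_x\subset A_r$ contribute at most $-4\mathcal D$.

Next, consider the sites $x\in\Lambda^\circ$ with $B_x\not\subset A_r$. Use $1_{\{x\in A_r\}}\le\sum_{b\ni x}K_r(b)$ and (4.2), which replaces $A_r$ by $A_r\cup b$. For $x\in b$,
$$H(A_r\cup b\cup B_x)-H(A_r\cup b)\le\Delta_b:=H(A_r\cup b^+)-H(A_r).$$
The contribution of these sites is thus at most
$$C\Big\langle\sum_{x\in\Lambda^\circ}\sum_{b\ni x}\lambda_r(b)\,\mathbf E\Big[e_x(A_r\cup b)+\sqrt{e_x(A_r\cup b)\,\Delta_b}\,;\ B_x\not\subset A_r\cup b\Big]\Big\rangle .$$
By the Schwarz inequality with the weights $|b|$ and $|b|^{-1}$, this is at most $CY+C\sqrt{YZ}$.

Finally, there are at most $CN^{d-1}$ sites in $\Lambda\setminus\Lambda^\circ$, and each has $|x|>N-\rho$. Since
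$$\mathbf P(x\in A_r)\le\sum_{b\ni x}\lambda_r(b)\le Ce^{r-|x|}$$
and $\ell\ge2$, we have
$$\langle\mathbf P(x\in A_r)\rangle\le\big\langle\min(1,Ce^{r-|x|})\big\rangle\le Ce^{-|x|/\ell}.$$
These sites therefore contribute at most $CN^{d-1}e^{-N/\ell}$.

Combining the three bounds with Lemma 4.3, we obtain
$$\mathcal H'\le-4\mathcal D+\frac C\ell\mathcal D+\frac C\ell\sqrt{\mathcal D\mathcal H}+CN^{d-1}e^{-N/\ell}.$$
Hence there are $\ell_0\ge2$ and $C_1$, depending only on $d,q,\rho,\kappa$, such that for $\ell\ge\ell_0$,

$$\mathcal H'\le\frac{C_1}{\ell^2}\mathcal H+CN^{d-1}e^{-N/\ell}. \tag{4.6}$$

It follows that $\mathcal H(t)\le CtN^{d-1}\exp(C_1t/\ell^2-N/\ell)$.

The ball $\Lambda_n$ has $\tau(\Lambda_n)=2n$, so $\mathbf P(\Lambda_n\subset A_r)\ge1/2$ for $r\ge2n$. Thus $\mathcal H\ge\frac12e^{-2n/\ell}H(\Lambda_n)$, and for $n\le N/4$,
$$H(\Lambda_n)\le CtN^{d-1}\exp\Big(\frac{C_1t}{\ell^2}-\frac N{2\ell}\Big).$$
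For the given $t$, choose $\ell=\ell_0+4C_1t/N$. The exponent is then at most $-N/(4\ell)\le-cN^2/(N+t)$. □

**5. Proof of the lower bound.** From now on, $d\le2$. We use two standard facts ([8], Theorems 7.12 and 7.26). Every Gibbs state is a mixture of extremal ones, and every extremal Gibbs state is the weak limit of $\gamma^\xi_{\Lambda_N}$ for some $\xi$.

The first step is to find a single local perturbation that brings all Gibbs states close to a prescribed one, at a small cost. Uniform convergence in $\mathcal M(E)$ refers to any metric for the weak topology.

PROPOSITION 5.1. *Let $\mu_*$ be an extremal Gibbs state. There are positive local functions $g_j$ such that, uniformly in $\mu\in\mathcal G$,*
$$\mu^{g_j}\to\mu_*\qquad\text{and}\qquad J(\mu^{g_j})\to0 .$$

PROOF. Choose $\xi$ with $\gamma^\xi_{\Lambda_N}\to\mu_*$. Let $h$ be the indicator of the event that $\eta=\xi$ on $\Lambda_{N+\rho}\setminus\Lambda_N$. Put
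$$T=N^{3/2},\qquad g=\Big(\frac1T\int_0^TP_th\,dt\Big)^{1/2}.$$
The function $g$ is strictly positive, belongs to $\mathcal C$ and does not depend on any choice of Gibbs state.

Let $\mu\in\mathcal G$ and $\nu_0=h\mu/\mu(h)$. By reversibility, $\nu_0P_t$ is the measure $\nu_t$ of Lemma 2.5, and
$$\mu^g=\frac1T\int_0^T\nu_t\,dt .$$
The single-site conditional probabilities of $\mu$ are at least $1/(q\kappa^2)$, so $\mu(h)\ge\exp(-CN^{d-1})$. Lemma 2.5 and the convexity of $J$ give

$$J(\mu^g)\le CN^{d-1}/T\le CN^{-1/2}. \tag{5.2}$$

Whichever $\mu$ is chosen, the marginal of $\nu_0$ on $\Lambda_N$ is $\gamma^\xi_{\Lambda_N}$. By Theorem 1.13, for $n\le N/4$ and $t\le T$, the marginal of $\nu_t$ on $\Lambda_n$ has entropy at most $CN^{5/2}e^{-c\sqrt N}$ relative to that of $\gamma^\xi_{\Lambda_N}$. Pinsker's inequality now shows that $\mu^g\to\mu_*$ as $N\to\infty$, uniformly in $\mu$.

It remains to make $g$ local. For fixed $N$, let $g^{(k)}(\eta)$ be the value of $g$ at the configuration equal to $\eta$ on $\Lambda_k$ and to $0$ elsewhere. Then $g^{(k)}\to g$ uniformly, and $\|\nabla_ag^{(k)}\|_\infty\le\|\nabla_ag\|_\infty$. By dominated convergence, $\Gamma(g^{(k)})\to\Gamma(g)$ uniformly. Hence $\mu^{g^{(k)}}\to\mu^g$ and $J(\mu^{g^{(k)}})\to J(\mu^g)$, uniformly in $\mu$. A diagonal choice of $N$ and $k$ completes the proof. □

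COROLLARY 5.3. *Let $f>0$ be local. Then $\mu^{fg_j}\to\mu_*^f$ uniformly in $\mu\in\mathcal G$, and*
$$\limsup_{j\to\infty}\ \sup_{\mu\in\mathcal G}J(\mu^{fg_j})\le J(\mu_*^f).$$

PROOF. The first assertion follows from $\mu^{fg}=f^2\mu^g/\mu^g(f^2)$. Since
$$\nabla_a(fg)(\eta)=g(\eta)\nabla_af(\eta)+f(\eta^a)\nabla_ag(\eta),$$
Minkowski's inequality and Lemma 2.1(ii) give
$$\sqrt{J(\mu^{fg})}\le\frac{\sqrt{\mu^g(\Gamma(f))}+\|f\|_\infty\sqrt{J(\mu^g)}}{\sqrt{\mu^g(f^2)}} .$$
For $g=g_j$, the right side converges to $\sqrt{J(\mu_*^f)}$, uniformly in $\mu$. □

The next lemma turns control of all Gibbs states into control of all initial configurations.

LEMMA 5.4. *Let $g>0$ be local, $U$ open and $\beta>0$. Suppose that $\mu^g\in U$ and $J(\mu^g)<\beta$ for every $\mu\in\mathcal G$. Then*
$$\liminf_{t\to\infty}\frac1t\log\inf_\eta P^\eta(L_t\in U)\ge-\beta .$$

PROOF. Let $Q^\eta$ be the law of the process with rates $c_a(\eta)g(\eta^a)/g(\eta)$. These rates satisfy Conditions 1.2 and 1.3 with new constants and with the term $-\log g^2$ added to the interaction. The Gibbs states of the new interaction are exactly the measures $\mu^g$, $\mu\in\mathcal G$.

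Since $\mu^g(Lg/g)=\mu(gLg)/\mu(g^2)=-J(\mu^g)$, all these states lie in the open set
$$U'=\{\pi\in U:\pi(Lg/g)>-\beta\}.$$
Apply Theorem 1.7(ii) to the new process. Its rate function is lower semicontinuous and has no zero in the compact complement of $U'$. Hence $\inf_\eta Q^\eta(L_t\in U')\to1$.

Up to time $t$, the density of $Q^\eta$ with respect to $P^\eta$ is
$$\frac{g(X_t)}{g(X_0)}\exp\big(-tL_t(Lg/g)\big).$$
Therefore,
$$P^\eta(L_t\in U')\ge\frac{\min g}{\max g}\,e^{-\beta t}\,Q^\eta(L_t\in U'),$$
and the lemma follows. □

PROOF OF THEOREM 1.8. Define
$$I_*(\nu)=\sup_{U\ni\nu}\ \limsup_{t\to\infty}\Big(-\frac1t\log\inf_\eta P^\eta(L_t\in U)\Big),$$
where $U$ runs over open sets. We must show that $I_*\le\bar I_\mu$.

The function $I_*$ is lower semicontinuous by its definition. It is also convex. Indeed, let $0<\alpha<1$ and let $U$ be an open set containing $\alpha\nu_1+(1-\alpha)\nu_2$. Choose open sets $U_i\ni\nu_i$ with $\alpha U_1+(1-\alpha)U_2\subset U$. The Markov property at time $\alpha t$ gives
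$$\inf_\eta P^\eta(L_t\in U)\ge\inf_\eta P^\eta(L_{\alpha t}\in U_1)\,\inf_\eta P^\eta(L_{(1-\alpha)t}\in U_2),$$
which implies convexity.

Let $f>0$ be local. Corollary 5.3 and Lemma 5.4, applied with $g=fg_j$ and $j$ large, show that

$$I_*(\mu_*^f)\le J(\mu_*^f)\qquad\text{for every extremal }\mu_*\in\mathcal G. \tag{5.5}$$

Write $\mu=\int\mu_*\,w(d\mu_*)$, where $w$ is a probability measure on the extremal states, and let
$$w_f(d\mu_*)=\frac{\mu_*(f^2)}{\mu(f^2)}\,w(d\mu_*).$$
Then $\mu^f=\int\mu_*^f\,dw_f$, and $J(\mu^f)=\int J(\mu_*^f)\,dw_f$ by Lemma 2.1(ii). The function $I_*$ is a supremum of continuous affine functions, so Jensen's inequality and (5.5) give $I_*(\mu^f)\le J(\mu^f)$. By Lemma 2.1(iii) and lower semicontinuity, $I_*\le\bar I_\mu$. □

PROOF OF COROLLARY 1.9. Let $\mu\in\mathcal G$ and $\beta<\bar I_\mu(\nu)$. Then $\bar I_\mu>\beta$ on some closed neighborhood of $\nu$. Since $\inf_\eta P^\eta\le P^\mu$, Theorem 1.7(i) gives $I_*(\nu)\ge\beta$. Thus $\bar I_\mu=I_*$, which does not depend on $\mu$.

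It follows that $I(\mu)=\bar I_\mu(\mu)=0$ for every $\mu\in\mathcal G$. Lemma 2.1 gives $J\le I$ and $\{J=0\}=\mathcal G$. The large deviation principles are the combination of Theorems 1.7(i) and 1.8. □

**6. The $L_2$ spectrum.** We use the functions of Proposition 5.1 to transfer approximate eigenfunctions from one phase to another.

PROOF OF THEOREM 1.12. Let $\mu,\mu'\in\mathcal G$, let $z$ belong to the spectrum of $L+V$ in $L_2(\mu')$, and put $R=L+V-z$. Suppose that $R$ has a bounded inverse in $L_2(\mu)$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of that space. There is then a constant $K$ such that, for $v$ in the domain of $L$,

$$\|v\|+\sqrt{\mathcal E_\mu(v)}\le K\|Rv\|. \tag{6.1}$$

The local functions are a core in $L_2(\mu')$, so there is a real local $f$ with $K^2\mu'((Rf)^2)<\mu'(f^2)$. By the extremal decomposition of $\mu'$, some extremal state $\mu_*$ satisfies

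$$K^2\mu_*((Rf)^2)<\mu_*(f^2). \tag{6.2}$$

Take $g_j$ from Proposition 5.1, normalized so that $\|g_j\|=1$. Then $g_j^2\mu\to\mu_*$ and $\mathcal E_\mu(g_j)\to0$.

For a function $v$, let $\bar v_a(\eta)=\frac12(v(\eta)+v(\eta^a))$. If $v$ and $g$ are local, summation by parts and the rule $\nabla_a(fg)=\bar f_a\nabla_ag+\bar g_a\nabla_af$ give
$$(v,R(fg))-(v,gRf)=\frac12\sum_a\mu\Big(c_a\nabla_ag\,\big(\bar v_a\nabla_af-\bar f_a\nabla_av\big)\Big).$$
Only finitely many of the $\nabla_af$ are nonzero. The Schwarz inequality and reversibility therefore yield, with a constant $C_f$ depending on $f$,

$$|(v,R(fg))|\le\Big(\|gRf\|+C_f\sqrt{\mathcal E_\mu(g)}\Big)\Big(\|v\|+\sqrt{\mathcal E_\mu(v)}\Big). \tag{6.3}$$

By density, (6.3) holds for every $v$ in the domain of $\mathcal E_\mu$. Take $g=g_j$ and $v=R^{-1}(fg_j)$. The left side is then $\|fg_j\|^2$, and (6.1) gives
$$\|fg_j\|\le K\Big(\|g_jRf\|+C_f\sqrt{\mathcal E_\mu(g_j)}\Big).$$
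Since $f$ and $Rf$ are continuous, letting $j\to\infty$ gives $\mu_*(f^2)\le K^2\mu_*((Rf)^2)$. This contradicts (6.2). Hence $z$ belongs to the spectrum in $L_2(\mu)$, and exchanging $\mu$ and $\mu'$ completes the proof. □
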